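\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\phim}[1]{\phi^{\mathrm{mon}}_{#1}}
\DeclareMathOperator{\HO}{H}
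\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\MMHM}{MMHM}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\SpecSym}{SpecSym}

\title{A short proof of deformed dimensional reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The deformed dimensional reduction theorem of Davison and P\u adurariu simplifies the vanishing cycle cohomology of a quasihomogeneous function that has degree at most one in some of its variables. We give a short proof of the theorem in its full generality. The proof is modelled on the vanishing of a character sum over an affine line, with the sheaf $\exp_*\QQ$ in the role of the character.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The subject of this note is deformed dimensional reduction, the main theorem of \cite{DP}. It is a basic tool in cohomological Donaldson--Thomas theory, where it is used to study the BPS cohomology of quivers with potential and of preprojective algebras \cite{DP,Dav2,DH}.

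\subsection{Dimensional reduction}
Let $g_0,\ldots,g_m$ be regular functions on a complex variety $X'$, and consider the function
\begin{equation}
\label{local}
g=g_0+g_1t_1+\cdots+g_mt_m
\end{equation}
on $X'\times\Aff^m$. When $g_0=0$, a theorem of Davison \cite[Thm.A.1]{Dav} identifies the compactly supported vanishing cycle cohomology of $g$ with the compactly supported cohomology of $\ol{Z}=\{g_1=\cdots=g_m=0\}\subset X'\times\Aff^m$. For general $g_0$ one hopes to find the vanishing cycle cohomology of $g_0\lvert_{\ol{Z}}$ instead. Davison and P\u adurariu observed that this fails for $g=x+x^2t$, and proved that it holds when $g$ is quasihomogeneous in the sense that we now recall.

\subsection{Deformed dimensional reduction}
Let $X$ be a complex variety with the trivial $\GG_m$-action, and let
\[
0\rightarrow\mathscr{V}'\rightarrow\mathscr{V}\rightarrow\mathscr{V}''\rightarrow 0
\]
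be an exact sequence of $\GG_m$-equivariant locally free sheaves on $X$. Put $\ol{X}=\SpecSym(\mathscr{V})$ and $X'=\SpecSym(\mathscr{V}')$, with equivariant projections
\[
\pi\colon\ol{X}\rightarrow X,\qquad \rho\colon\ol{X}\rightarrow X'.
\]
Thus $\pi$ is a vector bundle, it factors through $\rho$, and $\rho$ is a bundle of affine spaces. We consider two conditions on a regular function $g$ on $\ol{X}$.
\begin{enumerate}
\item[(H)] \emph{Homogeneity.} The weights of $\GG_m$ on the fibers of $\pi$ are non-negative, and $g(\lambda\cdot y)=\lambda^dg(y)$ for some $d>0$.
\item[(L)] \emph{Linearity.} The function $g$ has degree at most one along $\rho$, that is, it has the form \eqref{local} locally on $X'$.
\end{enumerate}
Given (L), let $i\colon\ol{Z}\hookrightarrow\ol{X}$ be the closed subvariety given locally by $g_1=\cdots=g_m=0$. It is the union of the fibers of $\rho$ on which $g$ is constant. Set $g^{\red}=g\lvert_{\ol{Z}}$. We write $\phim{g}$ for the monodromic vanishing cycle functor, recalled in \S\ref{hodge}.

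\begin{theorem}[{Davison--P\u adurariu \cite[Thm.1.3]{DP}}]
\label{main}
Assume \textup{(H)} and \textup{(L)}. Then the morphism
\begin{equation}
\label{ddr}
\pi_!\phim{g}\pi^*\cF\rightarrow\pi_!i_*\phim{g^{\red}}i^*\pi^*\cF
\end{equation}
induced by $\id\rightarrow i_*i^*$ is an isomorphism for every complex of mixed Hodge modules $\cF$ on $X$. Hence for every subvariety $S\subset X$, with $\ol{S}=\pi^{-1}(S)$, it induces an isomorphism of monodromic mixed Hodge structures
\begin{equation}
\label{ddrS}
\HO_c(\ol{S},\phim{g}\QQ_{\ol{X}})\cong\HO_c(\ol{Z}\cap\ol{S},\phim{g^{\red}}\QQ_{\ol{Z}}).
\end{equation}
\end{theorem}

The case of a split sequence of trivial bundles is \cite[Thm.1.2]{DP}, which in turn contains Davison's theorem. Our purpose is to give a simpler proof of Theorem~\ref{main}. We assume neither of these special cases.

\subsection{Motivation from exponential sums}
Let $\chi$ be a nontrivial additive character of a finite field. If $g$ has the form \eqref{local} over that field, only the points of $\ol{Z}$ contribute to $\sum_y\chi(g(y))$. Indeed, on every other fiber of $\rho$ the function $g$ can be taken as a coordinate, and $\sum_t\chi(t)=0$.

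We imitate this argument, replacing $\chi$ by the sheaf
\[
\cE=\exp_*\QQ_{\CC},\qquad\text{where }\exp\colon\CC\rightarrow\CC.
\]
It has infinite rank on $\CC^*$ and rank one at the origin. The identity $\sum_t\chi(t)=0$ becomes
\begin{equation}
\label{orth}
\HO_c(\CC,\cE)=0,
\end{equation}
and the next statement turns vanishing cycles into an ``exponential sum''. Call a complex $\cK$ on $\ol{X}$ \emph{invariant} if its pullbacks along the action and the projection $\GG_m\times\ol{X}\rightarrow\ol{X}$ are isomorphic.

\begin{proposition}
\label{expsum}
Assume \textup{(H)}. For every invariant constructible complex $\cK$ on $\ol{X}$ there is an isomorphism
\[
\pi_!\varphi_g\cK\cong\pi_!(\cK\otimes g^*\cE)[1].
\]
\end{proposition}

The proposition follows from two lemmas. The first is a computation of stalks, and the second comes down to the contractibility of a half-plane. The identity \eqref{orth} is a special case of the second.

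\subsection{Relation to earlier work}
The only earlier proof of Theorem~\ref{main} that we know of is the one in \cite[Sec.6]{DP}. It passes to the Verdier dual statement and to the case $m=1$. It then proves a vanishing result using a stacky weighted blowup and \cite[Lem.A.3]{Dav}, compares nearby cycles with the fiber over $1$ compatibly on $\ol{X}$ and $\ol{Z}$, and relates the $*$- and $!$-restrictions to that fiber. These steps are combined in a $3\times3$ diagram of triangles. The proof below needs no duality, no reduction to $m=1$, and no blowup. Since it shows that a single object is zero, there are also no compatibilities between comparison maps to check.

Other arguments are known under different hypotheses. Kinjo \cite[Sec.4]{Kin} reproves the undeformed theorem using specialization and the Fourier--Sato transform. Cao, Okounkov, Zhou, and Zhou \cite[App.C]{COZZ} prove a deformed statement for critical cohomology, assuming that the base is smooth and that the zero locus of $g_1,\ldots,g_m$ is smooth of codimension $m$.

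Several of our ingredients are borrowed. Cancellation along the fibers of $\rho$ is the mechanism behind dimensional reduction for motives \cite{BBS}, \cite[Thm.2.2]{DP} and for rapid decay cohomology \cite{KoSo}, and the exponential sums of \cite{DGT} were among the motivations for \cite{DP}. Proposition~\ref{expsum} plays the part that the theorem of Nicaise and Payne \cite{NP} plays in the motivic argument; see \cite{IS} for a version of their theorem for motivic sheaves. Lemma~\ref{vanishing} is an instance of the contraction principle for conic sheaves \cite[Prop.3.7.5]{KS}, as is \cite[Prop.6.2]{DP}. We prove it directly, by rescaling the trivialization of the exponential cover used in \cite[Prop.6.4]{DP}. The idea of replacing the Artin--Schreier sheaf by a direct image from $\GG_m$ in homogeneous situations appears in work of Laumon \cite{Lau}; see also \cite{Wang}. What we add is the observation that the triangle of Lemma~\ref{triangle} lets the cancellation argument be applied directly to vanishing cycles.

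\subsection{Conventions and notations}
Varieties are complex, and may be singular or reducible. Sheaves are sheaves of $\QQ$-vector spaces in the analytic topology, and functors are derived unless we say otherwise. A constructible complex is bounded and has finite-dimensional stalk cohomology. We write $\pr$ for the projection from a product onto its first factor. Numbered references to \cite{DP} follow the arXiv version.

\section{Vanishing cycles}
\subsection{Background and definitions}
We use three textbook facts. In the first two, spaces are locally compact Hausdorff, and complexes are bounded below but need not be constructible.
\begin{enumerate}[(A)]
\item \emph{Base change and K\"unneth} \cite[Sec.2.6]{KS}. For a continuous map $f$, the cohomology of the stalk of $f_!\cG$ at $t$ is $\HO_c(f^{-1}(t),\cG)$. Also $\HO_c(T\times T',\cG\boxtimes\cG')\cong\HO_c(T,\cG)\otimes\HO_c(T',\cG')$.
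\item \emph{Homotopy invariance} \cite[Sec.2.7]{KS}. If $C\subset\CC$ is open, convex and nonempty, then the pullback $\HO(T,\cG)\rightarrow\HO(T\times C,\pr^*\cG)$ is an isomorphism.
\item \emph{Small neighborhoods} \cite[Sec.8.4]{KS}. If $\cK$ is a constructible complex on a variety, every point $y$ has a basis of open neighborhoods $N$ such that $\HO^k(N,\cK)\rightarrow\cH^k(\cK)_y$ is an isomorphism for all $k$.
\end{enumerate}

Let $g$ be a regular function on a variety $Y$. Write $\kappa\colon g^{-1}(0)\hookrightarrow Y$ for the inclusion, and
\[
p\colon\wt{Y}=\{(y,\zeta)\in Y\times\CC\ :\ g(y)=e^{\zeta}\}\rightarrow Y
\]
for the projection. As in \cite[Sec.4.2]{DP}, the vanishing cycles of a constructible complex $\cK$ are
\begin{equation}
\label{phidef}
\varphi_g\cK=\kappa_*\kappa^*\Cone(\cK\rightarrow p_*p^*\cK).
\end{equation}

\subsection{Monodromic mixed Hodge modules}
\label{hodge}
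By Saito's theory \cite{Sai}, the functors $f^*$, $f_!$ and $\varphi_g$ lift to bounded complexes of mixed Hodge modules, compatibly with the functor $\rat$ that takes the underlying constructible complex. We denote the lift of $\varphi_g$ by $\phi_g$. A complex $\cG$ is zero if $\rat\cG$ is zero.

The category $\MMHM(Y)$ is a Serre quotient of a subcategory of $\MHM(Y\times\Aff^1)$, and its direct images $f_!$ are induced by $(f\times\id)_!$. If $u$ is the coordinate on $\GG_m$, then by definition \cite[Sec.4.2]{DP}
\begin{equation}
\label{phimdef}
\phim{g}=(Y\times\GG_m\hookrightarrow Y\times\Aff^1)_!\,\phi_{g/u}\,\pr^*.
\end{equation}
Vanishing cycles commute with closed embeddings, so $\phim{g}i_*\cong i_*\phim{g^{\red}}$. Under this identification, \eqref{ddr} is the result of applying $\pi_!\phim{g}$ to $\pi^*\cF\rightarrow i_*i^*\pi^*\cF$.

\section{Cohomological deformed dimensional reduction}
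We prove the two lemmas, and then deduce Proposition~\ref{expsum} and Theorem~\ref{main}.

\begin{lemma}
\label{triangle}
For any regular function $g$ on a variety $Y$ and any constructible complex $\cK$ on $Y$, there is a distinguished triangle
\[
\cK\otimes g^*\cE\xrightarrow{\ \alpha\ }p_*p^*\cK\rightarrow\varphi_g\cK.
\]
\end{lemma}

\begin{proof}
The preimage under $\exp$ of a small disc centered at $c$ is a half-plane if $c=0$, and a disjoint union of copies of the disc indexed by $\ZZ$ if $c\neq0$. So $\cE$ is a sheaf, with stalks $\cE_0=\QQ$ and $\cE_c=\prod_{\ZZ}\QQ$ for $c\neq 0$.

The counit $\exp^*\cE\rightarrow\QQ_{\CC}$ pulls back to a map $p^*g^*\cE\rightarrow\QQ_{\wt{Y}}$. Tensoring with $p^*\cK$ and taking the adjoint defines $\alpha$. In other words, $\alpha$ multiplies a section of $\cK$ by a locally constant function of $\zeta$.

The map $\cK\rightarrow\cK\otimes g^*\cE$ given by the section $1$ of $\cE$ is an isomorphism along $g^{-1}(0)$, and its composite with $\alpha$ is the unit $\cK\rightarrow p_*p^*\cK$. By \eqref{phidef} we therefore have $\kappa_*\kappa^*\Cone(\alpha)\cong\varphi_g\cK$.

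It remains to see that $\alpha$ is an isomorphism at each point $y$ with $g(y)\neq0$. Put $V=\cH^k(\cK)_y$. For small $N$ as in (C) we have $p^{-1}(N)=N\times\ZZ$, and so $\HO^k(N,p_*p^*\cK)=\prod_{\ZZ}V$, compatibly with shrinking $N$. Hence $\cH^k(\alpha)_y$ is the natural map $V\otimes\prod_{\ZZ}\QQ\rightarrow\prod_{\ZZ}V$. This is bijective because $V$ is finite-dimensional.
\end{proof}

From now on we take $Y=\ol{X}$.

\begin{lemma}
\label{vanishing}
Assume \textup{(H)}, and let $\cK$ be an invariant constructible complex on $\ol{X}$. Then $\pi_!p_*p^*\cK=0$.
\end{lemma}

\begin{proof}
Working locally on $X$, we may assume that $\ol{X}=X\times\Aff^n$, with weights $w_1,\ldots,w_n$ on $\Aff^n$. It is enough to prove the vanishing after pushing forward along the coordinates of positive weight. So we absorb the other coordinates into $X$, and assume that all $w_k>0$. Put
\[
\|(x,v)\|=\sum_k|v_k|^{d/w_k},\qquad\text{so that}\qquad\|\lambda\cdot y\|=|\lambda|^d\|y\|.
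\]
Since $g$ vanishes at fixed points, $\|y\|>0$ on $Y_1=g^{-1}(1)$. The action gives a homeomorphism $Y_1\times\CC\rightarrow\wt{Y}$, $(y,\zeta)\mapsto(e^{\zeta/d}\cdot y,\zeta)$. We use it to identify the two spaces, and replace the second coordinate by $z=\zeta+\log\|y\|$. Then
\begin{equation}
\label{product}
\|p(y,z)\|=e^{\Real z}\qquad\text{and}\qquad p^*\cK\cong\pr^*(\cK\lvert_{Y_1}),
\end{equation}
where the isomorphism is the pullback of the one expressing invariance of $\cK$ along $(y,z)\mapsto(e^{\zeta/d},y)\in\GG_m\times\ol{X}$.

For $r\in\RR$ let $B_r=\{y\in\ol{X}:\|y\|\leq e^r\}$. Let $W\subset X$ be open, and put $T=Y_1\cap\pi^{-1}(W)$. By \eqref{product}, the restriction map on the cohomology of $p_*p^*\cK$ from $\pi^{-1}(W)$ to $\pi^{-1}(W)\setminus B_r$ is
\[
\HO\bigl(T\times\CC,\pr^*(\cK\lvert_T)\bigr)\rightarrow\HO\bigl(T\times\{\Real z>r\},\pr^*(\cK\lvert_T)\bigr),
\]
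which is an isomorphism by (B). So the cohomology with supports in $B_r$ vanishes, and for every $x\in X$ we obtain
\[
\cH^k(\pi_!p_*p^*\cK)_x=\varinjlim_{W\ni x,\ r}\HO^k_{B_r}\bigl(\pi^{-1}(W),p_*p^*\cK\bigr)=0.
\]
The first equality is the definition of $\pi_!$, applied to an injective resolution: a closed subset of $\pi^{-1}(W)$ is proper over $W$ exactly when, locally on $W$, it lies in some $B_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{expsum} and of \eqref{orth}]
Apply $\pi_!$ to the triangle of Lemma~\ref{triangle}. The middle term vanishes by Lemma~\ref{vanishing}, which proves the proposition. The identity \eqref{orth} is Lemma~\ref{vanishing} for $X$ a point, $\ol{X}=\Aff^1$ with weight one, $g=\id$, and $\cK=\QQ_{\Aff^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $j\colon U\hookrightarrow\ol{X}$ be the complement of $\ol{Z}$. We first show that every constructible complex $\cG$ on $X$ satisfies
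\begin{equation}
\label{key}
\pi_!\varphi_gj_!j^*\pi^*\cG=0.
\end{equation}
The action of $\GG_m$ permutes the fibers of $\rho$ and rescales $g$, so it preserves $U$. Hence $\cK=j_!j^*\pi^*\cG=\pi^*\cG\otimes j_!\QQ_U$ is invariant. By Proposition~\ref{expsum}, and because $\pi$ factors through $\rho$, it suffices to show that $\rho_!(\cK\otimes g^*\cE)=0$.

By (A), this can be checked on each fiber $A\cong\CC^m$ of $\rho$. If $A\subset\ol{Z}$, then $\cK\lvert_A=0$. Otherwise $A\subset U$, and $\cK\lvert_A$ is the constant complex with value $\cG_x$, where $\{x\}=\pi(A)$. In this case $g\lvert_A$ is a nonconstant affine function, and we take it as the last coordinate on $A$. Then (A) and \eqref{orth} give
\[
\HO_c(A,\cK\otimes g^*\cE)\cong\HO(\cG_x)\otimes\HO_c(\CC^{m-1},\QQ)\otimes\HO_c(\CC,\cE)=0,
\]
proving \eqref{key}.

Now let $\cF$ be a complex of mixed Hodge modules on $X$. The functors in \eqref{ddr} have finite cohomological amplitude, so we may assume that $\cF$ is bounded. The triangle $j_!j^*\rightarrow\id\rightarrow i_*i^*$ shows that the cone of \eqref{ddr} is a shift of $\pi_!\phim{g}j_!j^*\pi^*\cF$. By \eqref{phimdef}, this object is represented by the extension by zero of
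\[
(\pi\times\id_{\GG_m})_!\,\phi_{g/u}\,\pr^*j_!j^*\pi^*\cF
\]
from $X\times\GG_m$ to $X\times\Aff^1$. Give $u$ weight zero. Then the function $g/u$ on $\ol{X}\times\GG_m$ satisfies (H) and (L) over the base $X\times\GG_m$, with $\ol{Z}\times\GG_m$ in place of $\ol{Z}$. So $\rat$ of the displayed complex vanishes, by \eqref{key} for $g/u$ and $\cG=\pr^*\rat\cF$. Hence the complex is zero, and \eqref{ddr} is an isomorphism.

Finally, take $\cF=\QQ_X$, restrict \eqref{ddr} to $S$, and take compactly supported cohomology. By base change the result is \eqref{ddrS}.
\end{proof}

\begin{remark}
The homogeneity of $g$ entered only through Lemma~\ref{vanishing}. If we assume (L) alone, then Lemma~\ref{triangle} and the computation on the fibers of $\rho$ still give $\pi_!\varphi_g\cK\cong\pi_!p_*p^*\cK$ for $\cK=j_!j^*\pi^*\cG$. So for an arbitrary deformation $g_0$, dimensional reduction holds for the constructible complex $\cG$ if and only if $\pi_!p_*p^*\cK=0$.
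\end{remark}

\end{document}
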